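\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=450pt,totalheight=717pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\im}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\Err}{\mathrm O}
\newcommand{\bd}{\partial}
\newcommand{\cvol}{c_{\vol}}
\newcommand{\qf}[1]{\mathfrak{#1}}
\newcommand{\Lsqr}[1]{\mathsf L_2(#1)}
\newcommand{\Sob}{\mathsf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ds}{\delta'_{\mathrm s}}

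\begin{document}

\title[Vertex couplings from thin manifolds: a short proof]
{A short proof of the approximation of $\delta$- and $\ds$-couplings
on thin branched manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner and Post showed that Schr\"odinger operators with scaled
potentials on thin branched manifolds approximate quantum graphs with
$\delta$-couplings and with symmetric $\delta'$-couplings in the norm
resolvent sense. We prove both results directly. The cross-sectional
mean of a function in the operator domain nearly satisfies the vertex
conditions, and Green's formula turns this into the resolvent estimate.
In the $\delta$ case we recover the explicit error bounds. In the
$\delta'$ case the potentials may lie at distance $\eps^\alpha$ from the
vertex for any $0<\alpha<1/2$, instead of $0<\alpha<1/13$, where $\eps$
is the tube radius. The bound $1/2$ cannot be increased.
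\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

A quantum graph is an idealised network of thin tubes, and one would
like to know which of its vertex couplings arise from operators on the
tubes as their radius $\eps$ tends to zero. The Neumann Laplacian leads
to the Kirchhoff coupling. Ruedenberg and Scherr~\cite{RS53} suggested
this by a heuristic use of Green's formula. It was later proved for
solutions of the resolvent equation~\cite{S00}, for
spectra~\cite{KZ01,RS01,EP05}, and in the norm resolvent
sense~\cite{P06}; a streamlined account is given in~\cite{EP08}.

Exner and Post~\cite{EP09} obtained other couplings by adding
potentials. Their first main result says that a potential of size
$\eps^{-1}$ in the vertex region produces a $\delta$-coupling, with an
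error $\Err(\eps^{1/2})$. The second says that a stronger central
potential, together with a well on each tube at distance
$a=\eps^\alpha$, produces the symmetric $\delta'$-coupling, or $\ds$,
if $0<\alpha<1/13$. This arrangement goes back to Cheon and
Shigehara~\cite{CS98}. It had been justified on the line
in~\cite{ENZ01}, for potentials of width $\eps$ with
$\eps a^{-12}\to0$, and for point interactions on graphs
in~\cite{CE04}.

The proof in~\cite{EP09} has several layers. Maps between the form
domains are constructed in both directions and shown to satisfy the
abstract closeness conditions of~\cite{P06}. This settles the $\delta$
case. The result is then applied to an intermediate graph Hamiltonian
with diverging $\delta$-couplings, which requires following every
constant as $a\to0$. Finally, the intermediate Hamiltonian is compared
with the $\ds$-coupling through the resolvent kernels computed
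in~\cite{CE04}. The extension to general couplings in~\cite{EP13}
follows the same plan, and we know of no other proof.

Our purpose is to show that one step suffices. Take a function $u$ in
the domain of the \emph{operator} on the manifold and average it over
the cross-sections. The mean $\phi$ satisfies an ordinary differential
equation on each edge and a flux balance at each vertex, both exactly.
A matrix element of the resolvent difference is the boundary term in
Green's formula for $\phi$ and a function in the domain of the graph
Hamiltonian. So we only have to see that $\phi$ nearly satisfies the
vertex conditions.

For the $\delta$-coupling this leaves three terms, each estimated by the
Cauchy--Schwarz inequality. We obtain the bounds of~\cite{EP09} for
finite and infinite graphs at once (Theorem~\ref{thm:delta}). The gain
is larger for the $\ds$-coupling (Theorem~\ref{thm:prime}). Its proof
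uses no intermediate Hamiltonian, no resolvent kernel and no relative
form bound, and it does not depend on the $\delta$ case. The reason is
that the differential equation alone bounds $\phi$ and $\phi'$ outside
the wells, however singular the potentials are, and one can work inwards
from there. The same argument covers the whole range $0<\alpha<1/2$,
which is optimal.

Several ingredients are borrowed. The identification map and the
Poincar\'e and trace estimates for averages are standard
in~\cite{KZ01,RS01,EP05,P06}, and Lemma~\ref{lem:apriori} is a condensed
form of~\cite[Lemmata~2.9 and~2.10]{EP09}. The elimination of boundary
values in Lemma~\ref{lem:bv} is the formal calculation by which the
coupling constants are found in~\cite{CS98,CE04}. What we add is that,
by Lemmata~\ref{lem:mean} and~\ref{lem:osc}, this calculation can be
done on the manifold itself and is then a complete proof. No result of
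the papers quoted is used below.

Section~\ref{sec:models} describes the models and proves these two
lemmata. Sections~\ref{sec:delta} and~\ref{sec:prime} treat the
$\delta$- and the $\ds$-coupling. Statement numbers in~\cite{EP09} refer
to the preprint of November 2008.

%----------------------------------------------------------------------
\section{The graph and manifold models}
\label{sec:models}
%----------------------------------------------------------------------

\subsection{Graph model}

Let $G$ be a metric graph with finitely or countably many edges
$I_e=(0,\ell_e)$, $0<\ell_e\le\infty$, and with vertices of finite
degree. A finite end of an edge is either attached to a vertex or free.
Sums over $e\sim v$ run over the ends attached to $v$. At such an end,
$f_e(v)$ is the boundary value and $f_e'(v)$ is the derivative pointing
into the edge. Given weights $p_e>0$, we put
\[
 \ip hf:=\sum_e p_e^2\int_{I_e}\overline{h_e}f_e\,\de s,
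 \qquad
 \ip hf_\bd:=\sum_v\sum_{e\sim v}p_e^2\,\overline{h_e(v)}f_e(v).
\]
The first product defines $\Lsqr G$. (The unitary map
$f_e\mapsto p_ef_e$ leads to the convention of~\cite{EP09}.) The space
$\Sob^k_{\max}(G)$ consists of the functions whose edgewise derivatives
up to order $k$ lie in $\Lsqr G$.

For $\psi\in\Sob^1(0,t)$ we have
$\psi(0)=t^{-1}\int_0^t\psi\,\de s-\int_0^t(1-s/t)\psi'\,\de s$, and
hence
\begin{equation}\label{eq:trace1}
 |\psi(0)|^2\le t\|\psi'\|^2_{(0,t)}+\frac2t\|\psi\|^2_{(0,t)}.
\end{equation}
We assume that the attached ends have pairwise disjoint initial segments
of some length $\ell_-\in(0,\infty)$. Then
\begin{equation}\label{eq:trace}
 \|f\|_\bd^2\le t\|f'\|^2+\frac2t\|f\|^2,
 \qquad f\in\Sob^1_{\max}(G),\quad 0<t\le\ell_-.
\end{equation}
If $h\in\Sob^1_{\max}(G)$, $f\in\Sob^2_{\max}(G)$ and $f'=0$ at the free
ends, integration by parts gives
\begin{equation}\label{eq:parts}
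 \ip{h'}{f'}=-\ip h{f''}-\ip h{f'}_\bd.
\end{equation}

Let $q(v)$ be real numbers such that $q(v)/\sum_{e\sim v}p_e^2$ is
bounded. By~\eqref{eq:trace}, the form
$\qf h(f):=\|f'\|^2+\sum_vq(v)|f(v)|^2$ is closed and bounded below on
the continuous functions in $\Sob^1_{\max}(G)$. Its operator $H$ is the
Hamiltonian with \emph{$\delta$-couplings}. It acts as $Hf=-f''$ on the
continuous $f\in\Sob^2_{\max}(G)$ with $f'=0$ at the free ends and
\begin{equation}\label{eq:delta}
 \sum_{e\sim v}p_e^2f_e'(v)=q(v)f(v).
\end{equation}

\subsection{Manifold model}

To each edge belongs a compact connected Riemannian manifold $Y_e$ of
dimension $d-1$ and volume $p_e^2$. To each vertex belongs a compact
connected Riemannian manifold $X_v$ of dimension $d$, whose boundary
contains a copy of $Y_e$ for each $e\sim v$. These copies have disjoint
product collars $(0,r)\times Y_e$ in $X_v$; we call $r$ an
\emph{admissible collar length} if this holds at all vertices. Gluing
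the tubes $I_e\times\eps Y_e$ to the pieces $\eps X_v$ gives the
manifold $X_\eps$.

Let $\lambda_E$ and $\lambda_V$ be the infima of the first non-zero
Neumann eigenvalues of the $Y_e$ and of the $X_v$. Write $X_E$ and $X_V$
for the disjoint unions of the \emph{unscaled} pieces $I_e\times Y_e$
and $X_v$, and let $Q$ be a real measurable function on $X_V$. As
in~\cite{EP09}, we assume that $\ell_-$ is an admissible collar length
and that
\begin{equation}\label{eq:unif}
 \lambda_E>0,\quad \lambda_V>0,\quad
 \cvol:=\sup_v\frac{\vol X_v}{\sum_{e\sim v}p_e^2}<\infty,\quad
 M:=\|Q\|_\infty<\infty.
\end{equation}

Let $H_\eps:=\Delta_{X_\eps}+\eps^{-1}Q$, where $\Delta_{X_\eps}\ge0$ is
the Neumann Laplacian and $Q$ is extended by zero to the tubes. We
divide the volume measure by $\eps^{d-1}$. The norm of $\Lsqr{X_\eps}$
and the forms of $\Delta_{X_\eps}$ and $H_\eps$ on $\Sob^1(X_\eps)$ then
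read
\begin{align*}
 \|u\|^2&=\|u\|_{X_E}^2+\eps\|u\|_{X_V}^2,\\
 \qf d_\eps(u)&=\|u'\|_{X_E}^2+\eps^{-2}\|\de_Yu\|_{X_E}^2
               +\eps^{-1}\|\de u\|_{X_V}^2,\\
 \qf h_\eps(u)&=\qf d_\eps(u)+\ip u{Qu}_{X_V},
\end{align*}
where $u'$ is the longitudinal and $\de_Yu$ the transverse derivative.
The identification map $J\colon\Lsqr G\to\Lsqr{X_\eps}$ is given by
$(Jf)(s,y)=f_e(s)$ on $I_e\times Y_e$ and $Jf=0$ on $X_V$. It satisfies
$J^*J=\id$, and $J^*$ takes the mean over the cross-sections.

Throughout the paper we associate with $u\in\Sob^1(X_\eps)$ the means
and the remainder
\[
 \phi:=J^*u,\qquad m_v:=\frac1{\vol X_v}\int_{X_v}u,\qquad
 w:=\begin{cases}u-J\phi&\text{on }X_E,\\ u-m_v&\text{on }X_v.\end{cases}
\]
The symbol $m$ stands for $m_v$ on $X_v$ and at the ends attached to
$v$. Clearly $\|\phi\|\le\|u\|$ and $\|\phi'\|\le\|u'\|_{X_E}$. The
Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
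 \|w\|_{X_E}^2\le\lambda_E^{-1}\|\de_Yu\|_{X_E}^2,\qquad
 \|w\|_{X_V}^2\le\lambda_V^{-1}\|\de u\|_{X_V}^2.
\end{equation}
The number $\phi_e(v)-m_v$ is the mean of $u-m_v$ over the copy of $Y_e$
in $\bd X_v$. Applying~\eqref{eq:trace1} in the collars and
then~\eqref{eq:poinc}, we get for every admissible $r$
\begin{equation}\label{eq:jump}
 \|\phi-m\|_\bd^2\le\tau_r\|\de u\|_{X_V}^2,
 \qquad \tau_r:=r+\frac2{r\lambda_V}.
\end{equation}

On the operator domain the mean obeys exact equations.

\begin{lemma}\label{lem:mean}
Let $u\in\dom H_\eps$ and $g:=H_\eps u$. Then
$\phi\in\Sob^2_{\max}(G)$, $-\phi''=J^*g$, $\phi'=0$ at the free ends,
and at each vertex
\begin{equation}\label{eq:flux}
 \sum_{e\sim v}p_e^2\phi_e'(v)=\int_{X_v}(Qu-\eps g).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in\Sob^1_{\max}(G)$ be continuous with compact support. The
function equal to $J\psi$ on the tubes and to $\psi(v)$ on $X_v$ lies in
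$\Sob^1(X_\eps)$. Testing $H_\eps u=g$ with it yields
\[
 \ip{\psi'}{\phi'}-\ip\psi{J^*g}
 =-\sum_v\overline{\psi(v)}\int_{X_v}(Qu-\eps g).
\]
Those $\psi$ which vanish at the vertices give the differential equation
and the condition at the free ends. By~\eqref{eq:parts} the left-hand
side then equals $-\ip\psi{\phi'}_\bd$, and~\eqref{eq:flux} follows.
\end{proof}

Let $A$ be any self-adjoint operator in $\Lsqr G$ acting as $-f''$ on
the edges, and put
\[
 D_\eps(z):=J(A-z)^{-1}-(H_\eps-z)^{-1}J
\]
for $z$ in both resolvent sets. For $u\in\dom H_\eps$ and $f\in\dom A$
the lemma gives
\begin{equation}\label{eq:green}
 \begin{split}
 \ip{(H_\eps-\bar z)u}{D_\eps(z)(A-z)f}
 &=\ip{H_\eps u}{Jf}-\ip u{JAf}\\
 &=\ip\phi{f''}-\ip{\phi''}f=:B(u,f).
 \end{split}
\end{equation}
Both theorems will follow by estimating $B$. To pass to the two-sided
comparison of the resolvents we use
\begin{equation}\label{eq:sandwich}
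 J(A-z)^{-1}J^*-(H_\eps-z)^{-1}
 =D_\eps(z)J^*-\bigl[(\id-JJ^*)(H_\eps-\bar z)^{-1}\bigr]^*.
\end{equation}

The second lemma is needed only for the $\ds$-coupling. It bounds the
quantity
\[
 \omega:=\bigl(\|\de u\|_{X_V}^2+\eps^{-1}\|\de_Yu\|_{X_E}^2\bigr)^{1/2}
\]
with a constant that involves neither $Q$ nor the edge lengths.

\begin{lemma}\label{lem:osc}
Let $\kappa^2:=\max\{\lambda_E^{-1},\lambda_V^{-1},\tau_r\}$ with $r$
admissible. For $u\in\dom H_\eps$ and $g:=H_\eps u$ we have
\[
 \omega\le\kappa\eps\bigl(\eps^{1/2}\|g\|+\|Qu\|_{X_V}+\|\phi'\|_\bd\bigr).
\]
\end{lemma}

\begin{proof}
From $\qf h_\eps(u)=\ip ug$, \eqref{eq:parts} and~\eqref{eq:flux} we
obtain, in turn,
\begin{align*}
 \qf d_\eps(u)&=\ip ug_{X_E}-\ip u{Qu-\eps g}_{X_V},\\
 \|\phi'\|^2&=\ip{J\phi}g_{X_E}-\ip\phi{\phi'}_\bd,\\
 0&=\ip m{\phi'}_\bd-\ip m{Qu-\eps g}_{X_V}.
\end{align*}
Subtracting the last two lines from the first gives
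\[
 \eps^{-1}\omega^2\le\qf d_\eps(u)-\|\phi'\|^2
 =\ip wg-\ip w{Qu}_{X_V}+\ip{\phi-m}{\phi'}_\bd.
\]
By~\eqref{eq:poinc} and~\eqref{eq:jump}, each of $\eps^{-1/2}\|w\|$,
$\|w\|_{X_V}$ and $\|\phi-m\|_\bd$ is at most $\kappa\omega$. The claim
follows from the Cauchy--Schwarz inequality.
\end{proof}

%----------------------------------------------------------------------
\section{Approximation of $\delta$-couplings}
\label{sec:delta}
%----------------------------------------------------------------------

In this section $A=H$, with $q(v):=\int_{X_v}Q$. We keep the constants
explicit only to allow comparison with~\cite{EP09}. Put
$\ell_0:=\min\{1,\ell_-\}$, $K_r:=\lambda_V^{-1}+\cvol\tau_r$ and
\begin{gather*}
 \eps_0:=\frac1{8MK_{\ell_-}}\in(0,\infty],\qquad
 \Lambda:=8\cvol M\max\Bigl\{8\cvol M,\frac1{\ell_-}\Bigr\},\\
 \delta_\eps^2:=\max\Bigl\{\frac{\eps^2}{\lambda_E},\;
   2\eps^2K_{\ell_0},\;\frac{4\eps\cvol}{\ell_0},\;
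   \frac{2\eps\tau_{\ell_0}}{\ell_0},\;
   \frac{2\eps\cvol M^2}{\ell_0\lambda_V}\Bigr\}.
\end{gather*}
Thus $\delta_\eps=\Err(\eps^{1/2})$ as $\eps\to0$.

\subsection{Lower bounds and quasi-unitarity}

\begin{lemma}\label{lem:apriori}
For $0<\eps\le\eps_0$, $u\in\Sob^1(X_\eps)$ and $f\in\dom\qf h$ we have
\begin{gather}
 \qf d_\eps(u)\le2\qf h_\eps(u)+\Lambda\|u\|^2,\qquad
 \|f'\|^2\le2\qf h(f)+\Lambda\|f\|^2,\label{eq:lower}\\
 \|u-JJ^*u\|^2\le\delta_\eps^2\bigl(\qf d_\eps(u)+\|u\|^2\bigr).
 \label{eq:quasi}
\end{gather}
\end{lemma}

\begin{proof}
Since $\|u\|_{X_V}^2=\|w\|_{X_V}^2+\|m\|_{X_V}^2$ and
$\|m\|_{X_V}^2\le\cvol\|m\|_\bd^2$, the estimates~\eqref{eq:poinc}
and~\eqref{eq:jump} give
\begin{equation}\label{eq:vertex}
 \|u\|_{X_V}^2\le2K_r\|\de u\|_{X_V}^2+2\cvol\|\phi\|_\bd^2.
\end{equation}
By~\eqref{eq:trace} with $t=\min\{\ell_-,(4\cvol M)^{-1}\}$,
\[
 2\cvol M\|\psi\|_\bd^2\le\tfrac12\bigl(\|\psi'\|^2+\Lambda\|\psi\|^2\bigr),
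 \qquad\psi\in\Sob^1_{\max}(G).
\]
With $\psi=\phi$ and $r=\ell_-$ we get
$M\|u\|_{X_V}^2\le\frac12(\qf d_\eps(u)+\Lambda\|u\|^2)$, which implies
the first part of~\eqref{eq:lower}. The choice $\psi=f$ gives the
second, because $\sum_v|q(v)||f(v)|^2\le\cvol M\|f\|_\bd^2$. Finally,
$\|u-JJ^*u\|^2=\|w\|_{X_E}^2+\eps\|u\|_{X_V}^2$, so~\eqref{eq:quasi}
follows from~\eqref{eq:poinc}, \eqref{eq:vertex} and~\eqref{eq:trace}
with $r=t=\ell_0$.
\end{proof}

\subsection{Convergence of resolvents and spectra}

\begin{theorem}\label{thm:delta}
Assume~\eqref{eq:unif} and let $0<\eps\le\eps_0$. Then $H$ and $H_\eps$
are bounded below by $-\Lambda/2$, and
\begin{align*}
 \|(\id-JJ^*)(H_\eps+\Lambda+1)^{-1}\|&\le\delta_\eps,\\
 \|J(H+\Lambda+1)^{-1}-(H_\eps+\Lambda+1)^{-1}J\|&\le3\delta_\eps,\\
 \|J(H-\im)^{-1}-(H_\eps-\im)^{-1}J\|&\le3(\Lambda+2)\delta_\eps.
\end{align*}
For every $z\in\C\setminus[-\Lambda/2,\infty)$, the operators
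\[
 J(H-z)^{-1}-(H_\eps-z)^{-1}J\qquad\text{and}\qquad
 J(H-z)^{-1}J^*-(H_\eps-z)^{-1}
\]
have norm $\Err(\delta_\eps)$, with a constant depending only on $z$ and
$\Lambda$.
\end{theorem}

\begin{proof}
The lower bound is contained in~\eqref{eq:lower}. Let
$u\in\dom H_\eps$, $g:=H_\eps u$ and $f\in\dom H$, and put
\[
 N(u)^2:=\|u\|^2+\qf d_\eps(u)+\|g\|^2,\qquad
 N(f)^2:=\|f\|^2+\|f'\|^2+\|f''\|^2.
\]
Let $f_V$ be the function equal to $f(v)$ on $X_v$. By~\eqref{eq:flux}
and~\eqref{eq:delta},
\[
 \ip{\phi'}f_\bd=\ip{Qu-\eps g}{f_V}_{X_V},\qquad
 \ip m{f'}_\bd=\ip{Qm}{f_V}_{X_V}.
\]
Therefore~\eqref{eq:parts} gives
\[
 B(u,f)=\ip{\phi'}f_\bd-\ip\phi{f'}_\bd
 =\ip{Qw}{f_V}_{X_V}-\ip{\eps g}{f_V}_{X_V}-\ip{\phi-m}{f'}_\bd.
\]
By~\eqref{eq:poinc}, \eqref{eq:jump} and~\eqref{eq:trace}, the factors
satisfy
\begin{gather*}
 \|Qw\|_{X_V}^2\le\frac{\eps M^2}{\lambda_V}N(u)^2,\qquad
 \|\eps g\|_{X_V}^2\le\eps N(u)^2,\qquad
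 \|\phi-m\|_\bd^2\le\eps\tau_{\ell_0}N(u)^2,\\
 \|f_V\|_{X_V}^2\le\frac{2\cvol}{\ell_0}N(f)^2,\qquad
 \|f'\|_\bd^2\le\frac2{\ell_0}N(f)^2.
\end{gather*}
Together with~\eqref{eq:quasi} this shows
\begin{equation}\label{eq:B}
 |B(u,f)|\le3\delta_\eps N(u)N(f),\qquad
 \|u-JJ^*u\|\le\delta_\eps N(u).
\end{equation}
It remains to bound $N$. By~\eqref{eq:lower} and
$2\qf h_\eps(u)\le\|u\|^2+\|g\|^2$,
\begin{align*}
 N(u)^2&\le\|g\|^2+(\Lambda+1)\bigl(2\qf h_\eps(u)+(\Lambda+1)\|u\|^2\bigr)
        =\|(H_\eps+\Lambda+1)u\|^2,\\
 N(u)^2&\le(\Lambda+2)\bigl(\|u\|^2+\|g\|^2\bigr)
        =(\Lambda+2)\|(H_\eps\pm\im)u\|^2,
\end{align*}
and likewise for $f$ and $H$. The three explicit bounds now follow
from~\eqref{eq:B} and~\eqref{eq:green}. For general $z$, the spectral
theorem gives $N(u)\le C_z\|(H_\eps-\bar z)u\|$ and
$N(f)\le C_z\|(H-z)f\|$ with
$C_z:=\sup_{\lambda\ge-\Lambda/2}(\lambda+\Lambda+1)/|\lambda-z|$, and
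we use~\eqref{eq:sandwich} as well.
\end{proof}

\begin{remark}
For a star graph with $\ell_-=\min_e\ell_e$, the numbers $\eps_0$ and
$\Lambda$ are $\eps_{1/2}$ and $\widetilde C_{1/2}=-\lambda_0$
of~\cite{EP09}, and our $\delta_\eps$ does not exceed the one defined
there. Since $3(\Lambda+2)\le10\max\{\Lambda,\sqrt2\}$, we have
recovered the resolvent estimates
of~\cite[Theorems~3.3 and~3.4]{EP09}. (The real spectral parameter
$\lambda_0$ in the former is to be read as $\lambda_0-1$, as in its
proof; for $Q=0$ the point $\lambda_0=0$ lies in the spectrum.) For a
general graph, $\ell_-=\frac12\inf_e\ell_e$ gives the same estimates
under the hypotheses of~\cite[Theorem~3.7]{EP09}.
\end{remark}

The other convergence statements of~\cite[Theorems~3.4--3.6]{EP09}
follow by the usual Stone--Weierstrass argument (compare~\cite{TWXZ26}),
which we include for completeness.

\begin{corollary}\label{cor:spec}
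As $\eps\to0$, the following hold.
\begin{enumerate}
\item[(a)] $\|F(H_\eps)-JF(H)J^*\|\to0$ for every bounded Borel function
 $F$ which is continuous near $\sigma(H)$ and tends to zero at
 $\pm\infty$.
\item[(b)] $\min\{1,\dist(\lambda,\sigma(H_\eps))\}\to
 \min\{1,\dist(\lambda,\sigma(H))\}$ uniformly for $\lambda$ in bounded
 intervals, and likewise for the essential spectra.
\item[(c)] Each discrete eigenvalue of $H$ is the limit of discrete
 eigenvalues of $H_\eps$ of the same total multiplicity. If it is
 simple, with normalised eigenfunction $f$, then
 $\|u_\eps-Jf\|\to0$ for suitable normalised eigenfunctions $u_\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $F\mapsto F(H_\eps)$ and $F\mapsto JF(H)J^*$ are contractive
$*$-homomorphisms. So the $F\in C_0(\R)$ satisfying (a) form a closed
$*$-subalgebra. It contains $(\lambda-\im)^{-1}$ and hence equals
$C_0(\R)$. For general $F$, choose $\rho\in C_0(\R)$ with $|F|\le\rho$,
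and a continuous $\chi$ with values in $[0,1]$, equal to $1$ on
$\sigma(H)$ and supported where $F$ is continuous. Then
$\chi F\in C_0(\R)$ and
$\|((1-\chi)F)(H_\eps)\|\le\|((1-\chi)\rho)(H_\eps)\|\to0$, which
proves~(a).

For (b), take $F(x)=\max\{0,1-|x-\lambda|\}$ and compare the norms of
$F(H_\eps)$ and $JF(H)J^*$, or their norms modulo compact operators.
This gives convergence for each $\lambda$. It is locally uniform because
distance functions are $1$-Lipschitz.

For (c), let $F$ be the indicator function of an arbitrarily small
interval centred at the eigenvalue. Orthogonal projections at distance
less than $1$ have equal rank, and $u_\eps$ is obtained by normalising
$F(H_\eps)Jf$.
\end{proof}

If $F$ is only assumed to have a limit at $+\infty$, we may subtract
this limit and set $F=0$ below $-\Lambda-1$. Part (a) then gives
$\|F(H_\eps)J-JF(H)\|\to0$.

%----------------------------------------------------------------------
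\section{Approximation of the $\ds$-couplings}
\label{sec:prime}
%----------------------------------------------------------------------

Now $G$ is a star with centre $v_0$ and $n$ edges $(0,1)$, and
$\vol Y_e=1$. For $\beta\in\R$, the Hamiltonian with
\emph{$\ds$-coupling} is the self-adjoint operator $H^\beta f=-f''$ on
the functions $f\in\Sob^2_{\max}(G)$ with $f_e'(1)=0$ and
\begin{equation}\label{eq:prime}
 f_1'(0)=\dots=f_n'(0)=:f'(0),\qquad\sum_ef_e(0)=\beta f'(0).
\end{equation}

The approximating operator is that of~\cite{EP09}. Put $a:=\eps^\alpha$
and insert a vertex $v_e$ at the point $s=a$ of each edge; this does not
change $\Lsqr G$. Let $X_\eps$ be the manifold over the subdivided
graph, with a fixed piece $X_{v_0}$ and with
$X_{v_e}:=[0,1]\times Y_e$.\footnote{In~\cite{EP09} the outer tubes may
also be given length $1$ instead of $1-a$, so that $J$ includes a
unitary dilation. Lemma~\ref{lem:bv} holds with the same proof. The
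dilation multiplies the bounded quantities $\phi_e(a+)$, $\phi_e'(a+)$
and $\phi_e''|_{(a,1)}$ by factors $1+\Err(a)$, which does not affect
Theorem~\ref{thm:prime}.} Let $H_\eps^\beta:=\Delta_{X_\eps}+\eps^{-1}Q$
with
\[
 Q:=-\frac\beta{a^2\vol X_{v_0}}\quad\text{on }X_{v_0},\qquad
 Q:=-\frac1a\quad\text{on }X_{v_e}.
\]

We apply Section~\ref{sec:models} to the subdivided graph, writing $m_0$
and $m_e$ for the means over $X_{v_0}$ and $X_{v_e}$. We keep the
coordinate $s\in(0,1)$, so $\phi_e$ may jump at $s=a$, and its
derivatives with respect to $s$ are taken separately on $(0,a)$ and
$(a,1)$. The unscaled pieces $X_v$ and $Y_e$ are fixed. Hence the
constants in~\eqref{eq:poinc}, \eqref{eq:jump} and Lemma~\ref{lem:osc}
can be chosen independently of $\eps$. We also use the elementary
Sobolev inequality
\begin{equation}\label{eq:sob}
 \sup_I|\psi|+\sup_I|\psi'|\le C\bigl(\|\psi\|_I+\|\psi''\|_I\bigr)
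\end{equation}
for intervals $I$ of length between $1/2$ and $1$, where $C$ is an
absolute constant.

The next lemma says that $\phi$ satisfies~\eqref{eq:prime} just outside
the wells, up to an error of order
\[
 \eta:=a^{1/2}+\eps a^{-2}=\eps^{\alpha/2}+\eps^{1-2\alpha}.
\]

\begin{lemma}\label{lem:bv}
Let $0<\alpha<1/2$. The following estimates hold as $\eps\to0$,
uniformly for $u\in\dom H_\eps^\beta$ with
$\|u\|^2+\|H_\eps^\beta u\|^2\le1$. The numbers $\phi_e(a+)$ and
$\phi_e'(a+)$ are $\Err(1)$, and with $\mu:=-m_0/a$ we have
\begin{equation}\label{eq:bv}
 \phi_e'(a+)=\mu+\Err(\eta),\qquad
 \sum_e\phi_e(a+)=\beta\mu+\Err(\eta).
\end{equation}
Moreover, $\phi_e(s)=\Err(a+s/a)$ for $0<s<a$, and
$\|u-JJ^*u\|=\Err(\eps^{1/2})$.
\end{lemma}

\begin{proof}
We may assume $\eps\le a^2\le1/4$. Put $g:=H_\eps^\beta u$. We have
$\|\phi\|\le1$, $\|\phi''\|\le1$ by Lemma~\ref{lem:mean}, and
$\|\eps g\|_{X_V}\le\eps^{1/2}$. The first claim is~\eqref{eq:sob} on
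$(a,1)$. By~\eqref{eq:jump},
\begin{equation}\label{eq:match}
 \phi_e(0)=m_0+\Err(\omega),\qquad\phi_e(a\pm)=m_e+\Err(\omega).
\end{equation}

The balance~\eqref{eq:flux} at $v_e$ reads
$\phi_e'(a+)-\phi_e'(a-)=-m_e/a+\Err(\eps^{1/2})$. Since $\phi_e'$
varies by at most $a^{1/2}$ on $(0,a)$, it follows that
\begin{equation}\label{eq:slope}
 \phi_e'(s)=m_e/a+\phi_e'(a+)+\Err(a^{1/2}),\qquad0<s<a.
\end{equation}
Take the mean of this over $(0,a)$. By~\eqref{eq:match} the left-hand
side becomes $(m_e-m_0)/a+\Err(\omega/a)$. The large terms $m_e/a$
cancel, and we are left with
\begin{equation}\label{eq:first}
 \phi_e'(a+)=\mu+\Err(a^{1/2}+\omega/a).
\end{equation}
The balance at $v_0$ reads
$\sum_e\phi_e'(0)=\beta\mu/a+\Err(\eps^{1/2})$. Multiplying by $a$ and
inserting~\eqref{eq:slope} and~\eqref{eq:match}, we get
\begin{equation}\label{eq:second}
 \sum_e\phi_e(a+)=\beta\mu+\Err(a+\omega).
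\end{equation}

It remains to bound $\omega$. We have $m_e=\Err(1+\omega)$
by~\eqref{eq:match} and $m_0=\Err(a+\omega)$ by~\eqref{eq:first}. On
$X_V$ we write $u=m+w$, where $\|w\|_{X_V}=\Err(\omega)$. Together
with~\eqref{eq:slope} this shows
\[
 \|Qu\|_{X_V}+\|\phi'\|_\bd=\Err(a^{-1}+\omega a^{-2}).
\]
Lemma~\ref{lem:osc} therefore gives
$\omega\le C\eps a^{-1}+C\eps a^{-2}\omega$, with $C$ independent of
$\eps$ and $u$. Since $\alpha<1/2$, we have $\eps a^{-2}\to0$, so the
last term can be absorbed:
\[
 \omega=\Err(\eps/a)=\Err(a).
\]
Now~\eqref{eq:first} and~\eqref{eq:second} become~\eqref{eq:bv}.
Furthermore $m_0=\Err(a)$ and $m_e=\Err(1)$. Hence $\phi_e(0)=\Err(a)$
and $\phi_e'=\Err(1/a)$ on $(0,a)$, which gives the bound on
$\phi_e(s)$. Finally, by~\eqref{eq:poinc},
\[
 \|u-JJ^*u\|^2=\|w\|_{X_E}^2+\eps\|m+w\|_{X_V}^2=\Err(\eps).\qedhere
\]
\end{proof}

The following theorem contains~\cite[Theorem~4.7]{EP09}, which asserts
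convergence for $0<\alpha<1/13$.

\begin{theorem}\label{thm:prime}
Let $\beta\in\R$ and $0<\alpha<1/2$. Then, as $\eps\to0$,
\begin{equation}\label{eq:main}
 \bigl\|(H_\eps^\beta-\im)^{-1}J-J(H^\beta-\im)^{-1}\bigr\|
 =\Err\bigl(\eps^{\alpha/2}+\eps^{1-2\alpha}\bigr).
\end{equation}
The same bound holds for
$(H_\eps^\beta-\im)^{-1}-J(H^\beta-\im)^{-1}J^*$.
\end{theorem}

\begin{proof}
Let $u\in\dom H_\eps^\beta$ and $f\in\dom H^\beta$ satisfy
$\|(H_\eps^\beta+\im)u\|\le1$ and $\|(H^\beta-\im)f\|\le1$.
By~\eqref{eq:green} with $A=H^\beta$, we have to show that
\[
 B(u,f)=\sum_e\int_0^1
  \bigl(\overline{\phi_e}f_e''-\overline{\phi_e''}f_e\bigr)\,\de s
 =\Err(\eta).
\]
Lemma~\ref{lem:bv} applies to $u$. We have $\|\phi''\|,\|f''\|\le1$, and
$f$ and $f'$ are uniformly bounded by~\eqref{eq:sob}. Since $\phi_e$ is
also bounded on $(0,a)$, these intervals contribute $\Err(a^{1/2})$. On
$(a,1)$ we integrate by parts and use $f_e(a)=f_e(0)+\Err(a)$,
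$f_e'(a)=f'(0)+\Err(a^{1/2})$ and~\eqref{eq:bv}:
\begin{align*}
 B(u,f)&=\sum_e\Bigl(\overline{\phi_e'(a+)}f_e(a)
          -\overline{\phi_e(a+)}f_e'(a)\Bigr)+\Err(a^{1/2})\\
 &=\bar\mu\Bigl(\sum_ef_e(0)-\beta f'(0)\Bigr)+\Err(\eta).
\end{align*}
The last bracket vanishes by~\eqref{eq:prime}, which
proves~\eqref{eq:main}. The second assertion follows
from~\eqref{eq:sandwich} and the last claim of Lemma~\ref{lem:bv}.
\end{proof}

The proof of Corollary~\ref{cor:spec} used only the two-sided resolvent
convergence at $z=\im$. Its three conclusions therefore hold for
$H_\eps^\beta$ and $H^\beta$ as well. We close with two remarks on
sharpness.

\begin{remark}
\emph{The theorem fails for every $\alpha\in[1/2,1)$.} Take $n=2$,
$\beta=0$, $Y_1=Y_2=Y$ and $X_{v_0}=[0,1]\times Y$. Then $X_\eps$ is a
straight tube. Let $x$ be the arc length from its midpoint and
$b:=a+\eps/2$. The potential $W$ equals $-1/(\eps a)$ for
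$b<|x|<b+\eps$ and vanishes elsewhere.

Suppose that the norm in~\eqref{eq:main} tends to zero. The edgewise
constant function $f=(1,-1)$ lies in $\ker H^0$. Hence
$u:=-\im(H_\eps^0-\im)^{-1}Jf$ satisfies $\|u-Jf\|\to0$, and
$g:=H_\eps^0u=\im(u-Jf)$ tends to zero in norm too. By symmetry $u$ is
an odd function of $x$ alone, and~\eqref{eq:sob} applied to $u-1$ gives
$u(b+\eps)\to1$ and $u'(b+\eps)\to0$.

Put $\theta:=(\eps/a)^{1/2}$, so that $\theta\to0$. The solution of
$-y''+Wy=0$ which equals $x/a$ on $[0,b]$ continues as
\[
 y(b+\eps t)=(1+\theta^2/2)\cos\theta t+\theta\sin\theta t,
 \qquad0\le t\le1.
\]
It is uniformly bounded on $[0,b+\eps]$. Thus
$(y'u-yu')(b+\eps)=\int_0^{b+\eps}yg\,\de x\to0$, which forces
$y'(b+\eps)\to0$. However,
\[
 y'(b+\eps)
 =\frac1a\Bigl(\cos\theta-\Bigl(1+\frac{\theta^2}2\Bigr)
   \frac{\sin\theta}\theta\Bigr)
 =-\Bigl(\frac56+\Err(\theta^2)\Bigr)\eps^{1-2\alpha},
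\]
and this does not tend to zero.
\end{remark}

\begin{remark}
\emph{The term $\eps^{\alpha/2}$ in~\eqref{eq:main} cannot be improved.}
Unless $n=1$ and $\beta=0$, there is an $f\in\dom H^\beta$ with
$f_1(0)=1$. Apply Lemma~\ref{lem:bv} to a fixed multiple of
$u:=(H_\eps^\beta-\im)^{-1}J(H^\beta-\im)f$. It gives $c>0$ such that
$|\phi_1-f_1|\ge1/2$ on $(0,ca)$ for small $\eps$. Hence
$\|u-Jf\|\ge\|\phi-f\|\ge(ca)^{1/2}/2$, and~\eqref{eq:main} is of exact
order for $\alpha\le2/5$. In particular, the rate $\Err(a)$ suggested
for small $\alpha$ by the intermediate step~\cite[Theorem~4.3]{EP09} is
not attained. This does not affect~\cite[Theorem~4.7]{EP09}, which
claims no rate.
\end{remark}

\end{document}
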